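\documentclass[pra,reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Corner transfer matrix renormalization group with guaranteed accuracy\\ on all Archimedean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a corner transfer matrix renormalization group with a proved error bound. It applies to periodic classical spin models with positive Boltzmann weights on all eleven Archimedean lattices, needs no symmetry of the weights, and never inverts a corner matrix. The new ingredient is a finite-range weight on the edges of the corner, which takes the place of reflection symmetry and stabilizes the truncation. For every model with strong spatial mixing, we prove that the algorithm with bond dimension $\chi$ gives the free energy and the magnetization with error $\exp(-c\ln^2\chi)$ in $\chi^3(\ln\chi)^{O(1)}$ operations. This includes the ferromagnetic Ising model on each Archimedean lattice in its whole disordered phase.
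\end{abstract}

\maketitle

\section{Introduction}

The partition function of a two-dimensional lattice model is a tensor network whose exact contraction has a cost exponential in the linear size. Corner transfer matrices~\cite{Baxter} and the corresponding renormalization group (CTMRG)~\cite{Nishino} replace this contraction by operations with $\chi\times\chi$ matrices. For reflection-symmetric networks, the retained states are singular vectors of the corner. Without this symmetry, one usually turns to biorthogonal projectors~\cite{Corboz}.

Lukin and Sotnikov~\cite{zoo} constructed CTMRG algorithms for seven Archimedean lattices and for the dice lattice. Most of them require symmetric tensors, and several require positive factorizations or inverses of corner matrices. The maple-leaf, Shastry-Sutherland, and trellis lattices were left open because their density matrices are not symmetric. The same authors recently reached these lattices, and general planar graphs, through a message-passing formulation~\cite{message}. There the projectors solve a non-Hermitian eigenproblem, and inverse corner matrices remain in the updates on triangular faces. Woolls \emph{et al.}~\cite{MPBP} related a similar eigenvalue truncation to belief propagation. To our knowledge, none of these schemes has a proved rate of convergence in $\chi$.

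The expected rate is known. Corner eigenvalues of noncritical solvable models decay as $\exp(-c\ln^2k)$~\cite{Peschel,OHA}, and series expansions suggest the same behavior in other models~\cite{Chan}. By contrast, exact transfer matrices of size $\chi$ give rigorous errors that are only a power of $\chi$; see, e.g., Ref.~\cite{Marcus}. A rapidly decaying spectrum does not by itself make an algorithm accurate, since each truncation acts on a corner that already contains the earlier errors. For nonsymmetric networks the truncation also depends on the gauge, as Tang, Verstraete, and Haegeman showed for boundary matrix product states~\cite{Tang}.

In this study, we give a single CTMRG for all Archimedean lattices and prove that it attains the expected rate (Theorem~\ref{thm}). We truncate in a norm that carries a finite-range weight on each edge of the corner. In this norm, adding a row of the lattice is a contraction up to a constant factor, whatever the symmetry of the model. The weight approximates the classical Doob transform of the transfer matrix, and is a concrete way to fix the gauge freedom discussed in Ref.~\cite{Tang}. We also use Baxter's triangular corners~\cite{Baxter} and a one-sided update in the manner of Hastings~\cite{Hastings}. Other borrowed arguments are credited where they appear. The results are analytical, and we report no simulations.

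Section~\ref{sec:alg} describes the algorithm. In Sec.~\ref{sec:res} we state and prove the error bound and apply it to specific models. Section~\ref{sec:con} contains conclusions and open questions. Two technical steps are given in the Appendices.

\section{Algorithms}\label{sec:alg}

The construction has four parts:
\begin{itemize}
\item[(i)] draw the lattice on a square grid with diagonals;
\item[(ii)] grow triangular corners by one row at a time;
\item[(iii)] compute a weight for the corner edges from a small patch of the lattice;
\item[(iv)] truncate by singular value decomposition (SVD) in the weighted norm.
\end{itemize}

\subsection{Lattices}

We place a spin $\sigma_y\in\{0,\dots,q-1\}$ on every site $y\in\mathbb Z^2$ and measure distances in the maximum norm. The plaquette with upper right corner $u$ has a weight $W_u>0$, which depends on the spins at $u-e_1-e_2$, $u-e_2$, $u-e_1$, and $u$, in this order. The weights have period $L$ in both directions. We normalize $W_u(0,0,0,0)=1$ and choose $B$ with $B^{-1}\le W_u\le B$. No other property is assumed. In particular, antiferromagnetic bonds are allowed.

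Nearest-neighbor models on all Archimedean lattices have this form with their original $q$:
\begin{itemize}
\item The square, triangular, trellis, and Shastry-Sutherland lattices are the grid with a periodic set of diagonals.
\item The square-octagon lattice is the grid with one site in five removed.
\item The honeycomb, kagome, and maple-leaf lattices are the triangular lattice with one site in three, four, and seven removed. The dice lattice is the triangular lattice with some bonds removed.
\item The ruby and star lattices are the maple-leaf lattice without its dimer bonds and without its hexagon bonds, respectively.
\item The 4-6-12 lattice is the ruby lattice with one hexagon in three removed.
\end{itemize}
A removed site carries a decoupled spin, which contributes a known factor $q$. Any periodic finite-range model, or periodic network of strictly positive tensors, takes the same form after its variables are grouped.

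\subsection{Corner matrices}

The \emph{depth} of $u=(i,j)$ is $|u|=i+j$. We freeze all spins of depth at most zero to the value $0$. The corner with apex $u$ consists of the sites and plaquettes $(i',j')$ of positive depth with $i'\le i$ and $j'\le j$. It is bounded by the horizontal ray $h_u$ (its sites with $j'=j$) and the vertical ray $v_u$ (its sites with $i'=i$). Each ray has $|u|$ sites and ends at the apex. The other sites form the interior $I_u$.

Let $C_u(\sigma)$ be the product of the plaquette weights of the corner, summed over the interior spins, with the spins $\sigma$ on the rays fixed. For each apex spin $a$ this is a matrix $C_u^a$, with rows labeled by the spins on $h_u$ and columns by those on $v_u$. At depth zero $C_u=1$. The corners obey
\begin{equation}\label{eq:rec}
C_u=\F^{1}_u\,C_{u-e_1}=\F^{2}_u\,C_{u-e_2}.
\end{equation}
Here $\F^1_u$ multiplies by the column $\prod_{y\in v_u}W_y$ and sums over the spins of $v_{u-e_1}$ other than its apex. The operator $\F^2_u$ does the same with a row.

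\subsection{Weights on the rays}

Fix a range $r\ge1$. Consider the box of radius $r$ around a site $y$ of the infinite lattice, and the vertical line through $y$. Put the spins $\tau=(\sigma_{y-re_2},\dots,\sigma_y)$ on this line. Set all other spins on the line, and all spins outside the box, to $0$. Let $Z^-(\tau)$ be the product of the plaquette weights to the left of the line, summed over the spins in the left half of the box. Define $Z^+(\tau)$ likewise on the right. With $\tau^0$ obtained from $\tau$ by setting $\sigma_y=0$, we put
\begin{equation}\label{eq:g}
g_y(\tau)=\frac{Z^+(\tau)}{Z^+(\tau^0)}\,\frac{Z^-(\tau^0)}{Z^-(\tau)},
\qquad w^v_u=\prod_{y\in v_u}g_y .
\end{equation}
The spin $\sigma_y$ enters two plaquettes on each side, so $B^{-8}\le g_y\le B^8$. The functions $g_y$ are periodic and can be tabulated exactly in $q^{O(r)}$ operations. Exchanging the two axes defines $w^h_u$. For functions of the ray spins we use the norm
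\begin{equation}\label{eq:norm}
\|f\|_u^2=\sum_\sigma w^h_u(\sigma)\,w^v_u(\sigma)\,f(\sigma)^2
\end{equation}
and its inner product. If the plaquette weights are symmetric under reflection in the grid lines, then $g_y=1$ and this is the usual Frobenius norm.

\subsection{The CTMRG loop}

We approximate the corner by
\begin{equation}
\tilde C_u(\sigma)=X_u(\sigma|_{h_u})\,S_u^a\,Y_u(\sigma|_{v_u})^T,\qquad a=\sigma_u .
\end{equation}
The matrix $S_u^a$ is diagonal. For each $a$, the row vector $Y_u$ lists at most $\chi$ functions that are orthonormal with the weight $w^v_u$, and $X_u$ does the same with $w^h_u$. These bases are stored as matrix products. If $b'$ is the spin at $u-e_2$, then
\begin{equation}
Y_u=Y_{u-e_2}\,P_u^{b'a},
\end{equation}
and similarly for $X_u$ in terms of $X_{u-e_1}$.

For a given $a$, the enlarged basis on $v_u$ consists of the entries of $Y_{u-e_2}$ for all $q$ values of $b'$. Let $G_v$ be its Gram matrix with the weight $w_u^v=w^v_{u-e_2}g_u$. Its eigenvalues lie in $[B^{-8},B^8]$. We define $G_h$ from $X_{u-e_1}$ in the same way.

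Next, we apply the column of $\F^1_u$ to the entries of $Y_{u-e_1}$, for each value $b$ of the spin at $u-e_1$. The row tensor $T$ is the matrix of weighted inner products of the resulting functions with the enlarged basis on $v_u$. The truncation is the SVD
\begin{equation}\label{eq:svd}
G_h^{1/2}\Big(\bigoplus_b S^b_{u-e_1}\Big)\,T\,G_v^{-1/2}\approx U S^a_u V^T ,
\end{equation}
in which we keep the $\chi$ largest singular values, or all of them if there are fewer. The matrices $P_u^{b'a}$ are the row blocks of $G_v^{-1/2}V$, and their horizontal counterparts are the row blocks of $G_h^{-1/2}U$.

To evaluate $G_v$ and $T$, we resolve the sums along the ray by its last $r$ spins $\tau=(\tau_1,\dots,\tau_r)$. Let $\Gamma_u(\tau)$ be the part of the Gram matrix of $Y_u$ that comes from configurations ending in $\tau$. Let $\Theta^b_u(\tau)$ be the corresponding part of the row tensor, taken between $Y_{u-e_1}$ and $Y_u$. We introduce
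\begin{align}
D(\tau,a)&=g_u(\tau,a)\,\Gamma_{u-e_2}(\tau),\label{eq:D}\\
E^b(\tau,a)&=g_u(\tau,a)\sum_{b''}W_u(b'',\tau_r,b,a)\nonumber\\
&\qquad\times (P^{b''b}_{u-e_1})^T\,\Theta^{b''}_{u-e_2}(\tau).\label{eq:E}
\end{align}
Summing $D$ and $E^b$ over all $\tau$ with $\tau_r=b'$ gives the diagonal block $b'$ of $G_v$ and the block $(b,b')$ of $T$, respectively. With $P=P_u^{\tau_ra}$, the updates are
\begin{equation}\label{eq:upd}
\begin{split}
\Gamma_u(\tau_2,\dots,\tau_r,a)&=\sum_{\tau_1}P^TD(\tau,a)\,P,\\
\Theta^b_u(\tau_2,\dots,\tau_r,a)&=\sum_{\tau_1}E^b(\tau,a)\,P .
\end{split}
\end{equation}
The matrix $G_h$ comes from the horizontal analog of $\Gamma$. The complete loop is as follows:
\begin{enumerate}
\item Tabulate the weights~\eqref{eq:g}. At depth zero or less, set every tensor to $1$ if all its spins are $0$, and omit it otherwise.
\item For each of the $L$ inequivalent sites of the next depth and each $a$, form $G_h$, $G_v$, and $T$ from Eqs.~\eqref{eq:D} and \eqref{eq:E}.
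\item Compute the SVD~\eqref{eq:svd} and the new projectors.
\item Apply the updates~\eqref{eq:upd}.
\item Repeat from step 2 until the depth $n$ is reached.
\end{enumerate}
The cost is $O(nLq^{r+3}\chi^3)+q^{O(r)}$. Only Gram matrices are inverted, and their condition numbers are at most $B^{16}$ for all $\chi$.

\subsection{Observables}

Let $\kappa$ be the partition function per grid site. With $\tilde Z_u=\tilde C_u(0)$ and $|u|=n>2L$, we estimate it by
\begin{equation}\label{eq:kappa}
\tilde\kappa^{L^2}=\frac{\tilde Z_u\,\tilde Z_{u-Le_1-Le_2}}{\tilde Z_{u-Le_1}\,\tilde Z_{u-Le_2}} .
\end{equation}

To find the distribution $p(a)$ of the spin at a site $o$, we run the loop in each of the four quadrants around $o$, reflected so that $o$ has depth $n$. The four corners tile a diamond, and we put
\begin{equation}\label{eq:p}
\tilde p(a)\propto\Tr\big(\tilde C^a_1\tilde C^a_2\tilde C^a_3\tilde C^a_4\big),
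\end{equation}
with the corners contracted along their common rays. This contraction needs only the unweighted overlaps of two matrix product bases on each ray, at the cost $O(nq^2\chi^3)$.

\section{Error bounds and results}\label{sec:res}

\subsection{Main result}

For a finite set $V$ and spins $\sigma$ outside it, let $Z_V(\sigma)$ be the partition function of the plaquettes touching $V$, and let $\mu_V^\sigma$ be the Gibbs measure. Changing one spin changes a Boltzmann weight by a factor of at most $B^8$. Hence every spin value has conditional probability at least $p_0=1/(qB^8)$.

We assume \emph{strong spatial mixing} in the following form. There are constants $M_0,\gamma>0$ such that, for every finite $V$ and every $\Lambda\subset V$ with at most nine sites,
\begin{equation}\label{eq:ssm}
\big\|\mu_V^\sigma|_\Lambda-\mu_V^{\sigma'}|_\Lambda\big\|_{\rm TV}\le M_0e^{-\gamma d}
\end{equation}
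whenever $\sigma$ and $\sigma'$ agree within distance $d$ of $\Lambda$. Here TV denotes total variation. Below, $M$ and $c$ are positive constants that depend only on the model and may change from line to line. Arithmetic is assumed exact.

\begin{theorem}\label{thm}
Assume Eq.~\eqref{eq:ssm}, and let $n>2L$ and $r\ge\gamma^{-1}\ln n$. For every $\chi\ge1$, every $|u|\le n$, and all ray spins $\sigma$,
\begin{equation}\label{eq:main1}
\bigg|\frac{\tilde C_u(\sigma)}{C_u(\sigma)}-1\bigg|\le\eta:=e^{Mn-c\ln^2\chi}.
\end{equation}
If $\eta\le1/2$, then
\begin{equation}\label{eq:main2}
|\ln\tilde\kappa-\ln\kappa|+\sum_a|\tilde p(a)-p(a)|\le M\big(e^{-\gamma n/5}+\eta\big).
\end{equation}
In particular, for $n=\lfloor c_0\ln^2\chi\rfloor$ with a sufficiently small $c_0>0$ and $r=\lceil\gamma^{-1}\ln n\rceil$, the error is at most $M\exp(-c\ln^2\chi)$ and the cost is $\chi^3(\ln\chi)^{O(1)}$.
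\end{theorem}

This dependence on $\chi$ has the same form as the discarded weight of the exact Ising corner spectrum~\cite{Peschel}. One can also choose the parameters without knowing any constant. For example, $n=\lceil(\ln\chi)^{3/2}\rceil$ and $r=\lceil(\ln\chi)^{1/2}\rceil$ give, for large $\chi$, the error $\exp[-c(\ln\chi)^{3/2}]$ at the cost $\chi^{3+o(1)}$.

We will use Eq.~\eqref{eq:ssm} through the following \emph{locality property}. Let $\varphi$ be a function of at most nine spins with $|\varphi|\le B^8$. Suppose that two finite-volume Gibbs measures have the same free sites and the same fixed spins within distance $d$ of these spins. Then the two expectations of $\varphi$ differ by at most $Me^{-\gamma d}$. To see this, condition both measures on all spins beyond distance $d$ and apply Eq.~\eqref{eq:ssm}. The same bound holds for the logarithms of the expectations when these are bounded below by a positive constant.

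\subsection{Stability of the truncation}

Let us first explain the need for weights. Take independent spins with site weight $t(\sigma_y)$. In the unweighted norm, the norm of $\F^1_u$ exceeds the ratio $\|C_u\|/\|C_{u-e_1}\|$ by $(\sqrt q\,\|t\|_2/\|t\|_1)^{|u|-2}$. A bound by operator norms then allows errors to grow by $e^{O(n^2)}$ in $n$ steps, which is too much for $n\sim\ln^2\chi$. The weights remove the exponential factor in each step.

\begin{lemma}\label{lem:norm}
Let $r\ge\gamma^{-1}\ln n$. There is a constant $K\ge1$, independent of $n$ and $r$, such that for $1\le|u|\le n$, $k=1,2$, and all $f$,
\begin{equation}\label{eq:K}
\frac{\|\F^k_uf\|_u}{\|C_u\|_u}\le K\,\frac{\|f\|_{u-e_k}}{\|C_{u-e_k}\|_{u-e_k}} .
\end{equation}
\end{lemma}

\emph{Proof.} Take a finite set of unfrozen sites that contains all those within distance $r+2$ of the corner. Let $\mu$ be its Gibbs measure with boundary spins $0$. The marginal of $\mu$ on the two rays is $\mu_u\propto C_u\Phi_u$, where $\Phi_u$ is the partition function of the plaquettes outside the corner. Define
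\begin{equation}
[f]_u^2=\sum_\sigma\mu_u(\sigma)\bigg(\frac{f(\sigma)}{C_u(\sigma)}\bigg)^2,\qquad [C_u]_u=1 .
\end{equation}
By Eq.~\eqref{eq:rec} and the Markov property, $(\F^k_uf)/C_u$ is the conditional expectation of $f/C_{u-e_k}$ given the spins on the rays of $u$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
[\F^k_uf]_u\le[f]_{u-e_k}.
\end{equation}

It remains to compare the weight $\mu_u/C_u^2\propto\Phi_u/C_u$ with $w^h_uw^v_u$. Starting from $\sigma=0$, we switch the ray spins to their final values one by one. We go first up the vertical ray, then along the horizontal ray toward the apex, and treat the apex last.

When a site $y\ne u$ of $v_u$ is switched, $\ln(\Phi_u/C_u)$ changes by $\ln\langle\varphi^+\rangle-\ln\langle\varphi^-\rangle$. Here $\varphi^\pm\in[B^{-4},B^4]$ is the factor by which the two plaquettes to the right or left of $y$ change. The averages are taken in the exterior and in the interior of the corner, respectively. By Eq.~\eqref{eq:g}, $\ln g_y$ is the same expression with averages in the two half boxes. The corresponding measures have the same free sites and fixed spins up to the distance
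\[
d_y=\min\{r,\ \mathrm{dist}(y,u),\ |y|/2\}-2
\]
from the support of $\varphi^\pm$. By locality, the two expressions differ by at most $Me^{-\gamma d_y}$.

The same argument applies on $h_u$, because the vertical ray is at distance $\mathrm{dist}(y,u)$ from a site $y\in h_u$. The apex contributes a bounded amount. The total discrepancy is therefore at most
\[
M+M\sum_ye^{-\gamma d_y}\le M(1+ne^{-\gamma r}),
\]
which is bounded. Thus the two weights agree within a bounded factor, up to a normalization that cancels in $\|f\|_u/\|C_u\|_u$. For a suitable $K$,
\begin{equation}\label{eq:equiv}
K^{-1/2}[f]_u\le\frac{\|f\|_u}{\|C_u\|_u}\le K^{1/2}[f]_u .
\end{equation}
Equations~\eqref{eq:jensen} and \eqref{eq:equiv} give Eq.~\eqref{eq:K}. \hfill$\square$

We can now compare the algorithm with the best possible truncation of the exact corners. Put $\epsilon_u=\|\tilde C_u-C_u\|_u/\|C_u\|_u$. Let $\delta_u$ be the smallest such relative error among all functions whose $q$ matrices have rank at most $\chi$.

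\begin{lemma}\label{lem:stab}
If $r\ge\gamma^{-1}\ln n$ and $|u|\le n$, then $\epsilon_u\le(4K)^n\max_{|y|\le n}\delta_y$.
\end{lemma}

\emph{Proof.} Let $\Pi$ be the orthogonal projector onto the functions whose dependence on $v_u$ lies in the span of the enlarged basis. The left side of Eq.~\eqref{eq:svd} is the matrix of
\[
C'=\Pi\,\F^1_u\tilde C_{u-e_1}
\]
in orthonormal bases. By the Eckart-Young theorem, $\tilde C_u$ is a best rank-$\chi$ approximation of $C'$ in the norm~\eqref{eq:norm}.

The row in $\F^2_u$ touches $v_{u-e_2}$ only at its apex, and the enlarged basis is built separately for each value of that spin. Hence $\F^2_u\tilde C_{u-e_2}$ lies in the range of $\Pi$. Using both recursions~\eqref{eq:rec}, we obtain
\begin{multline}\label{eq:split}
C'-C_u=\Pi\,\F^1_u(\tilde C_{u-e_1}-C_{u-e_1})\\
+(1-\Pi)\,\F^2_u(\tilde C_{u-e_2}-C_{u-e_2}).
\end{multline}
By Lemma~\ref{lem:norm}, the relative norm of this difference is at most $K(\epsilon_{u-e_1}+\epsilon_{u-e_2})$. Comparing $\tilde C_u$ with the best approximation of $C_u$ gives
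\[
\|\tilde C_u-C'\|_u\le\delta_u\|C_u\|_u+\|C'-C_u\|_u .
\]
Therefore
\begin{equation}
\epsilon_u\le\delta_u+2K(\epsilon_{u-e_1}+\epsilon_{u-e_2}).
\end{equation}
Since $\epsilon_u=0$ at depth zero, the claim follows by induction. \hfill$\square$

The errors actually committed in a run accumulate only linearly. Let $\Delta_u=\tilde C_u-\F^1_u\tilde C_{u-e_1}$ be the part discarded in one step. Iterating this relation along $h_u$ and using Eqs.~\eqref{eq:jensen} and \eqref{eq:equiv}, we find
\begin{equation}
\epsilon_u\le K\sum_{y\in h_u}\frac{\|\Delta_y\|_y}{\|C_y\|_y}.
\end{equation}

\subsection{Low-rank approximation of the corners}

To bound $\delta_u$, we give each nonzero interior spin a fugacity $z_y(x)$ and expand in $x$. Denote the deformed partition function by $Z_V(\sigma;x)$. Appendix~\ref{app:A} proves the following statement.

\begin{lemma}\label{lem:zero}
Assume Eq.~\eqref{eq:ssm}. There are a number $x_*\in(0,1)$ and functions $z_y(x)$, holomorphic for $|x|<1$ and real for real $x$, with $z_y(0)=0$ and $z_y(x_*)=1$. For all finite $V$, all $\sigma$, and $|x|<1$, the function $Z_V(\sigma;x)$ is nonzero. Changing one spin of $\sigma$ multiplies it by a factor of modulus at most $2B^8$.
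\end{lemma}

We combine this with a truncated Taylor series, as in Barvinok's method~\cite{Barvinok}, and with a sparse cut. The idea of cutting each configuration where it is sparse is taken from Zbarsky's enumeration of self-avoiding walks~\cite{Zbarsky}.

\begin{lemma}\label{lem:rank}
For $|u|\le n$, we have $\delta_u\le e^{Mn-c\ln^2\chi}$.
\end{lemma}

\emph{Proof.} Fix the apex spin and an integer $N\ge n$. Label the sites of the corner by $(s,t)=u-y$, and call $\ell=s+t<n$ the level. For $k=0,\dots,N-1$, let path $k$ consist of the sites with $s=\lfloor k\ell/N\rfloor$, one on each level. A site of level $\ell\ge1$ lies on at most $N/\ell+1\le2N/\ell$ paths.

Assign to a nonzero spin at level $\ell\ge1$ the cost
\[
\lambda_\ell=\max\{0,\ln(\ell^2/N)\}.
\]
Note that $\lambda_\ell/\ell\le2/(e\sqrt N)$. Call a path \emph{light} if the total cost of its spins is at most $5\sqrt N$.

Suppose that a configuration has at most $N$ nonzero interior spins. Including the rays, it has fewer than $3N$ nonzero spins. The mean cost of the $N$ paths is then at most
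\[
3N\cdot2\cdot\frac{2}{e\sqrt N}<5\sqrt N ,
\]
so a light path exists. On a given path, the number of light spin patterns is at most
\begin{equation}
e^{5\sqrt N}\prod_{\ell\ge1}\big[1+(q-1)e^{-\lambda_\ell}\big]\le e^{(2q+3)\sqrt N},
\end{equation}
because $\sum_{\ell\ge1}\min\{1,N/\ell^2\}\le2\sqrt N$.

We sort the configurations by their first light path $k$ and by the pattern on it. The offset $s-\lfloor k\ell/N\rfloor$ varies by at most one over a plaquette. Hence, for a fixed pattern, the Boltzmann weight splits into a factor for offsets $\le0$ and a factor for offsets $\ge0$. The first side contains $v_u$ and the second contains $h_u$. The condition that no earlier path is light involves only the first side. Each class of configurations thus contributes a matrix of rank at most one.

A configuration with no light path has more than $N$ nonzero interior spins and contributes $O(x^{N+1})$. For the deformed corner we conclude that
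\begin{equation}\label{eq:fact}
C_u(\sigma;x)=\sum_{m=1}^{m_0}\alpha_m(\sigma|_{h_u};x)\,\beta_m(\sigma|_{v_u};x)+O(x^{N+1}),
\end{equation}
with $m_0\le Ne^{(2q+3)\sqrt N}$ and holomorphic $\alpha_m$, $\beta_m$.

Now consider $f_\sigma(x)=C_u(\sigma;x)/C_u(0;x)$. The corner equals $Z_{I_u}(\sigma;x)$ times the weights of $O(n)$ plaquettes that do not touch the interior. The rays have fewer than $2n$ sites. By Lemma~\ref{lem:zero}, $f_\sigma$ is holomorphic in the unit disk with $|f_\sigma|\le e^{Mn}$. By positivity, $f_\sigma(x_*)\ge e^{-Mn}$. Cauchy's estimate shows that the Taylor polynomial of degree $N$ reproduces $f_\sigma(x_*)$ with relative error at most $e^{Mn}x_*^N$.

This polynomial has low rank. Absorb $1/C_u(0;x)$ into $\beta_m$, and denote the Taylor coefficients by $\alpha_{m,j}$ and $\beta_{m,j}$. At $x=x_*$ the polynomial equals
\[
\sum_{m=1}^{m_0}\sum_{j=0}^N\alpha_{m,j}x_*^j\sum_{j'=0}^{N-j}\beta_{m,j'}x_*^{j'} .
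\]
Its rank is at most
\begin{equation}
\chi_N=N(N+1)\,e^{(2q+3)\sqrt N}.
\end{equation}
A bound on the relative error of every entry is also a bound in the norm~\eqref{eq:norm}. Hence $\delta_u\le e^{Mn}x_*^N$ if $\chi\ge\chi_N$.

Take the largest $N$ with $\chi_N\le\chi$. It satisfies $N\ge c\ln^2\chi$ for large $\chi$. If $N<n$ or $\chi$ is bounded, the claim follows from $\delta_u\le1$ after increasing $M$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm}}

Lemmas~\ref{lem:stab} and \ref{lem:rank} give $\epsilon_u\le e^{Mn-c\ln^2\chi}$. Every configuration of the rays has probability $\mu_u(\sigma)\ge p_0^{2n}$. By Eq.~\eqref{eq:equiv},
\[
\bigg|\frac{\tilde C_u(\sigma)}{C_u(\sigma)}-1\bigg|\le p_0^{-n}\,[\tilde C_u-C_u]_u\le p_0^{-n}K^{1/2}\epsilon_u ,
\]
which proves Eq.~\eqref{eq:main1}.

All entries of the exact corners are positive. Therefore the trace in Eq.~\eqref{eq:p} differs from its exact value by a factor between $(1-\eta)^4$ and $(1+\eta)^4$. The exact traces give the spin distribution at the center of the diamond, which is within $Me^{-\gamma n/2}$ of $p$ by locality.

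Similarly, $\ln\tilde\kappa$ is within $M\eta$ of the expression~\eqref{eq:kappa} evaluated with exact corners. Appendix~\ref{app:B} shows that the latter is within $Me^{-\gamma n/5}$ of $\ln\kappa$. This proves Eq.~\eqref{eq:main2}.

For the last statement, choose $c_0\le c/(2M)$ with the constants of Eq.~\eqref{eq:main1}, and note that $q^{O(r)}=n^{O(1)}$. \hfill$\square$

\subsection{Ising and other models}

\emph{Ferromagnetic Ising model.} Ding, Song, and Sun~\cite[Theorem 1.1]{DSS} proved the following for any finite ferromagnetic graph with arbitrary, possibly infinite, fields. The difference of $\langle\sigma_o\rangle$ between plus and minus conditions on a set of sites is at most its value in zero field. On a vertex-transitive lattice with $\beta<\beta_c$, the zero-field difference decays exponentially with the distance to that set~\cite{DRT}.

Treat the boundary spins common to $\sigma$ and $\sigma'$ as infinite fields, and use the monotone coupling. This gives Eq.~\eqref{eq:ssm}. Theorem~\ref{thm} therefore holds on all eleven Archimedean lattices for every $\beta<\beta_c$ and every field. A sublattice flip extends it to the antiferromagnet in a field on the bipartite lattices, in the same range of $\beta$.

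\emph{Frustrated models.} For Ising couplings of either sign, with $|J|\le J_0$ and coordination number $z$, Dobrushin's condition~\cite{Dobrushin} gives Eq.~\eqref{eq:ssm} whenever $z\tanh(\beta J_0)<1$. This covers, for example, the maple-leaf, Shastry-Sutherland, and trellis antiferromagnets at high temperature in any field.

\emph{General models.} Weak mixing requires only that the influence of the whole boundary decay exponentially with the distance to it. Martinelli, Olivieri, and Schonmann~\cite{MOS} proved that, for two-dimensional finite-range models, it implies strong mixing in all unions of aligned squares of a sufficiently large fixed size. If each square is grouped into one spin, Eq.~\eqref{eq:ssm} holds. With this grouping, Theorem~\ref{thm} applies to every weakly mixing periodic model with positive weights.

\subsection{Remarks on nonpositive weights}

Positivity is essential in Eq.~\eqref{eq:jensen}, but a perturbative statement survives without it. Let the plaquette weights be complex and bounded, possibly zero, and let each nonzero spin carry a factor $x$. Run the loop with $g_y=1$ and the Hermitian inner product. Then for fixed $n\le N$ and $\chi\ge\chi_N$,
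\begin{equation}
\tilde C_u-C_u=O(x^{N+1})\quad\text{as }x\to0,\qquad|u|\le n .
\end{equation}
Indeed, the operators $\F^k_u$ stay bounded as $x\to0$, and the derivation of Eq.~\eqref{eq:fact} does not use positivity. The proof of Lemma~\ref{lem:stab} then applies to the absolute errors. The implied constant depends on $N$, so this statement gives no bound at a fixed $x$.

\section{Conclusions and Outlook}\label{sec:con}

We have constructed one CTMRG for all Archimedean lattices and proved that its error is at most of order $\exp(-c\ln^2\chi)$ under strong spatial mixing. Compared with Refs.~\cite{zoo,message}, it supplies an error bound for the truncated iteration itself and avoids inverse corner matrices, while requiring no symmetry. The central step is the weight~\eqref{eq:g}, which makes each row a contraction up to a constant. It raises the cost by a power of $\ln\chi$ only.

The theorem has clear limits. It concerns a run of up to $c_0\ln^2\chi$ steps and does not assert convergence to a fixed point at fixed $\chi$. It does not cover critical points or phase coexistence, and the constants are not optimized. We also make no claim about the practical speed of the method relative to existing codes. A natural next step is a nondiagonal version of the weight, which could extend the bound at fixed coupling to the double-layer networks of projected entangled pair states.

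\appendix

\section{Proof of Lemma~\ref{lem:zero}}\label{app:A}

The passage from mixing to absence of zeros is due to Dobrushin and Shlosman~\cite{DS}. We need it along a path that pins sparse sublattices one after another, in the spirit of the decimation of Ref.~\cite{OP}, and we give a direct proof.

Let $R\ge4$ be an integer to be fixed below. Divide $\mathbb Z^2$ into the cosets of $(2R+1)\mathbb Z^2$ and give each coset its own fugacity. Let $\mathcal P$ be the path from $(0,\dots,0)$ to $(1,\dots,1)$ that raises these fugacities one at a time. For $z^0\in\mathcal P$, denote by $\nu^\sigma$ the probability measure in $V$ with fugacities $z^0$.

\emph{Mixing along the path.} Let $\sigma$ and $\sigma'$ differ at one site $y\notin V$. Let $\tau$ denote the spins of $V$ at distance exactly $R$ from $y$; there are at most $8R$ of them. The ratio $\nu^{\sigma'}(\tau)/\nu^\sigma(\tau)$ is proportional to $\rho(\tau)=\nu^\sigma(\varphi\,|\,\tau)$. Here $\varphi\in[B^{-8},B^8]$ is the factor by which the plaquettes at $y$ change.

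Within distance $R$ of $y$, the sites with fugacity $0$ act as boundary sites, and at most one site $y'$ has a fugacity other than $0$ or $1$. If there is no such site, locality applies directly to $\rho$. Otherwise there are two cases.
\begin{itemize}
\item If $\mathrm{dist}(y,y')\le R/2$, write $\rho=\langle\varphi t\rangle/\langle t\rangle$, where $t(\sigma_{y'})\in[0,1]$ is the fugacity factor and the averages omit it. We have $\langle t\rangle\ge p_0$, and locality applies to both averages.
\item If $\mathrm{dist}(y,y')>R/2$, condition also on $\sigma_{y'}$ and apply locality to $\varphi$.
\end{itemize}
In all cases $\rho(\tau)$ varies with $\tau$ by at most $Me^{-\gamma R/2}$, with $M$ independent of $R$. Since $\rho\ge B^{-8}$, we can fix $R$ so large that the laws of $\tau$ under $\nu^\sigma$ and $\nu^{\sigma'}$ are within $1/(100R)$ in total variation.

\emph{Induction on the volume.} Put $\theta_0=1/(80R)$. For a complex vector $z$ within distance $\varepsilon$ of $z^0\in\mathcal P$, define
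\[
Q_V(\sigma)=Z_V(\sigma;z)/Z_V(\sigma;z^0).
\]
We claim that, for a small $\varepsilon$ independent of $V$ and $z^0$, this ratio is nonzero, and changing one spin of $\sigma$ multiplies it by $e^\theta$ with $|\theta|\le\theta_0$. This is trivial for the empty set. Assume it for all proper subsets of $V$.

For $y\in V$, the sum over $\sigma_y$ expresses $Z_V(\sigma;z)$ as a nonzero multiple of
\[
1+z_y\sum_{a\ne0}\rho_ae^{\theta_a},\qquad0<\rho_a\le B^8,\quad|\theta_a|\le\theta_0 .
\]
Its real part is at least $1-2\varepsilon qB^8>0$. Hence $Q_V\ne0$.

Next, let $\sigma$ and $\sigma'$ differ at $y\notin V$, and let $V'$ be the part of $V$ at distance greater than $R$ from $y$. If $V'=V$, then $Q_V$ does not depend on $\sigma_y$. Otherwise the induction hypothesis applies to $V'$. It gives $Q_{V'}(\tau)=Q_{V'}(0)e^{\theta(\tau)}$ with $|\theta(\tau)|\le8R\theta_0=1/10$. None of these quantities depends on $\sigma_y$ or on the spins of $V$ at distance less than $R$ from $y$. Summing over the spins of $V\setminus V'$, we find
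\begin{equation}\label{eq:bracket}
Q_V(\sigma)=Q_{V'}(0)\big[\nu^\sigma\big(e^{\theta(\tau)}\big)+\xi\big],\qquad|\xi|\le M_R\,\varepsilon .
\end{equation}
The term $\xi$ comes from replacing $z$ by $z^0$ on the boundedly many sites of $V\setminus V'$. The constant $M_R$ is uniform. Indeed, without these fugacity factors, every term of the sum at $z^0$ is at most $B^{8(2R+1)^2}$ times the term with all these spins $0$, and that term is at most $Z_V(\sigma;z^0)$.

We have $|e^{\theta(\tau)}-1|\le9R\theta_0$. Choose $\varepsilon$ with $M_R\varepsilon\le\theta_0/10$. The brackets in Eq.~\eqref{eq:bracket} for $\sigma$ and $\sigma'$ then have modulus greater than $0.88$. They differ by at most
\[
2\cdot\frac{9R\theta_0}{100R}+\frac{2\theta_0}{10}=0.38\,\theta_0 .
\]
Their ratio is therefore $e^\theta$ with $|\theta|\le\theta_0$, which completes the induction. At $z^0$, changing one boundary spin multiplies $Z_V$ by at most $B^8$. At $z$, the factor thus has modulus at most $B^8e^{\theta_0}<2B^8$.

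\emph{Mapping to the disk.} Parametrize $\mathcal P$ by $[0,1]$ and approximate it within $\varepsilon/2$ by a real polynomial curve with the same end points. This polynomial maps a thin rectangle around $[0,1]$, symmetric about the real axis, into the $\varepsilon$ neighborhood of $\mathcal P$. Compose it with the conformal map from the unit disk to the rectangle that fixes $0$ and has a positive derivative there. The result is the required family $z_y(x)$, with $x_*$ the preimage of $1$. \hfill$\square$

\section{Free energy from the corners}\label{app:B}

We use the representation of the free energy by conditional probabilities~\cite{GK}. All boundary spins are $0$ in this Appendix. For $y\in V$, put
\[
\psi(y,V)=\ln\frac{Z_V}{Z_{V\setminus y}}=-\ln\mu^0_V(\sigma_y=0).
\]
This quantity is bounded. By locality, it changes by at most $Me^{-\gamma d}$ when $V$ is modified beyond distance $d$ from $y$.

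Order the sites by rows from the bottom, and from left to right within a row. Then $\ln Z_V=\sum_{y\in V}\psi(y,V_{\le y})$, where $V_{\le y}$ consists of $y$ and the earlier sites of $V$. Let $\psi_\infty(y)$ be the limit of the summand as $V$ exhausts the plane. Applying the identity to large boxes shows that $L^2\ln\kappa$ is the sum of $\psi_\infty$ over one $L\times L$ cell.

We have $C_u(0)=Z_{I_u}$, and $I_{u-Le_2}$ is an initial segment of $I_u$. Put $u'=u-Le_1$. The logarithm of the ratio~\eqref{eq:kappa}, taken with exact corners, is then the sum of
\[
\psi\big(y,(I_u)_{\le y}\big)-\psi\big(y,(I_{u'})_{\le y}\big)
\]
over the top $L$ rows of $I_u$. The second term is absent for $y\notin I_{u'}$.

We may assume that $m=\lfloor n/4\rfloor>L$, since bounded $n$ only affects $M$. A site more than $m$ columns away from $v_u$ contributes at most $Me^{-\gamma m}$. The other sites are at distance at least $m-L$ from the frozen region. For them we can replace both corners by infinite quadrants, with an error of at most $Me^{-\gamma m}$ per site.

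By periodicity, the term for $y$ and $u'$ then cancels the term for $y+Le_1$ and $u$. What remains is one $L\times L$ cell at distance at least $m-L$ from $v_u$. On this cell, each summand is within $Me^{-\gamma m}$ of $\psi_\infty$. The total error is at most $Mne^{-\gamma n/4}$, and hence at most $Me^{-\gamma n/5}$. \hfill$\square$

\end{document}
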